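\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Maurey's theorem for $OH$]
{An elementary proof of a Maurey type result for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely bounded map $u:B(H)\rightarrow OH$ need not be completely
$2$-summing, but by a theorem of Junge and Lee it is $(q,cb)$-summing for each
$q>2$, with a constant of order $(q/(q-2))^{1/2}$. We give a short proof of this
theorem, including the constant. The main step is to cut a matrix into bands and
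to apply H\"older's inequality. No free probability and no embedding into a
noncommutative $L_1$ space is needed. The same argument shows that $u$ is
completely $q$-summing, with the same bound.
\end{abstract}

\maketitle

\section{Introduction}

According to the little Grothendieck theorem, all bounded maps from $C(K)$ to a
Hilbert space are $2$-summing. In the category of operator spaces it is natural to
put $B(H)$ in place of $C(K)$ and Pisier's space $OH$ in place of $\ell_2$.
Part of the theorem survives. By the work of Pisier and Shlyakhtenko
(\cite{PS02}, see also \cite{P04, HM08}), complete boundedness of
$u:B(H)\rightarrow OH$ amounts to an inequality
\[ \norm{u(x)}^2\leq C\,\phi(x^*x)^{\frac12}\phi(xx^*)^{\frac12} \]
for some state $\phi$. However, Junge (\cite{J05}) showed that such a map may fail
to be completely $2$-summing.

Banach space theory suggests a substitute. Maurey (\cite{Mau}) proved that a
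bounded map from $C(K)$ into a space of cotype $p$ is $q$-summing as soon as
$q>p$. To state the analogue for $OH$, call a map $u:E\rightarrow F$ between
operator spaces \emph{$(q,cb)$-summing} if
\[ \Big(\sum_{i=1}^n\norm{uv(e_i)}^q\Big)^{\frac1q}
   \leq C\,\norm{v:\ell^n_{q'}\rightarrow E}_{cb} \]
for all $n$ and $v$, where $\frac1q+\frac1{q'}=1$. The least $C$ is denoted by
$\pi_{q,cb}(u)$, and the class of these maps by $\Pi_{q,cb}(E,F)$. The following is
the main theorem of Junge and Lee (\cite{JL}), where it appears with an unspecified
absolute constant in place of $9$.

\begin{thm}\label{thm-main}
For $2<q<\infty$ and any Hilbert space $H$, each $u\in CB(B(H),OH)$ belongs to
$\Pi_{q,cb}(B(H),OH)$, and
\[ \pi_{q,cb}(u)\leq 9\Big(\frac{q}{q-2}\Big)^{\frac12}\norm{u}_{cb}. \]
\end{thm}

The proof in \cite{JL} passes to a dual problem and embeds both $OH$ and $S_{q'}$
into noncommutative $L_1$ spaces by means of free probability. It then evaluates a
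norm in a sum of eight function spaces, and ends with an Orlicz space argument.
Junge and Lee asked whether $u$ is even completely $q$-summing. This follows from
the later work of Junge and Parcet (\cite[Corollary A2]{JP}), who obtained a general
Maurey factorization theorem for operator spaces. Their route goes through a complete
embedding of vector valued Schatten classes and probabilistic estimates in
noncommutative $L_p$ spaces.

Our approach is direct. Put $\eps=\frac12-\frac1q$. The state inequality above
controls $u(x)$ by $\phi(tx^*x+t^{-1}xx^*)$, where $t>0$ is at our disposal. Suppose
that $x$ is a matrix and that $\phi$ has density
$D=\operatorname{diag}(\lambda_i)$. The best $t$ for the entry $x_{ij}$ is
$\sqrt{\lambda_i/\lambda_j}$, so we collect the entries for which this number is
about $2^k$ and use $t=2^k$ on them. Adding up the pieces by the Cauchy--Schwarz
inequality, with weights $4^{\eps\abs{k}}$, costs a factor $\eps^{-1/2}$. What
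remains is bounded by $\norm{D^{1/2q}xD^{1/2q}}_q$, by H\"older's inequality. This
settles the case of matrix algebras, and the minimax theorem carries the estimate
over to $B(H)$.

Several of the ingredients are borrowed. The state inequality is due to the authors
cited above. We prove it in a few lines by specializing the argument of Regev and
Vidick (\cite{RV14}), which is based on the embezzlement states of van Dam and Hayden
(\cite{vDH03}). The splitting into bands is a discrete form of the $J$-method of real
interpolation. Real interpolation between row and column norms was developed by Xu
(\cite{X06}) and enters both earlier proofs; see in particular
\cite[Lemma 2.1]{JP}. Related arguments occur in the logarithmic little
Grothendieck inequality (\cite{PS02, J05}) and in Pisier's computation, by duality,
of the $K$-functional for rows and columns (\cite{P11}). The point of this note is that
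the splitting can be applied to $x$ itself, after which no embedding theorem is
required.

Section \ref{sec-prelim} lists the standard tools. Section \ref{sec-state} contains
the state inequality, and section \ref{sec-matrix} the estimate for matrices. The
proof of Theorem \ref{thm-main} is completed in section \ref{sec-minimax}. Section
\ref{sec-complete}, which is not needed for it, treats the completely $q$-summing norm.

\section{Preliminaries and Notations}\label{sec-prelim}

For background on operator spaces see \cite{P03}. Throughout we fix $2<q<\infty$ and
write
\[ \eps=\frac1r=\frac12-\frac1q, \quad\text{so that}\quad
   0<\eps<\frac12 \quad\text{and}\quad \frac1\eps=\frac{2q}{q-2}. \]
The norm of the Schatten class $S_p$ is $\norm{\cdot}_p$, and a \emph{density} is a
positive matrix of trace $1$.

The spaces $\ell_p^n$ carry their natural operator space structure, for which
$\ell_2^n=OH_n$ and $M_m(\ell_p^n)=CB(\ell_{p'}^n,M_m)$. All we need to know about
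it is Pisier's formula (\cite[Lemma 1.7 and Chapter 2]{P98}): for
$x_1,\dots,x_n\in M_m$,
\begin{equation}\label{eq-norm}
\Big\Vert\sum_{i=1}^n x_i\otimes e_i\Big\Vert_{M_m(\ell_p^n)}
=\sup_{\norm{a}_{2p},\,\norm{b}_{2p}\leq1}
 \Big(\sum_{i=1}^n\norm{ax_ib}_p^p\Big)^{\frac1p}.
\end{equation}

We use the minimax theorem (\cite{F53}) in the following form. If $S$ is a compact
convex set, $Z$ is a convex set, and $\Phi:S\times Z\rightarrow[0,\infty)$ is
continuous and affine in the first variable and convex in the second, then
$\inf_Z\sup_S\Phi=\sup_S\inf_Z\Phi$.

The last tool is the little Grothendieck inequality for \emph{bounded} maps on
$C^*$-algebras, due to Pisier (\cite{P78}) and Haagerup (\cite[Appendix]{H85}). We
recall Haagerup's argument.

\begin{prop}\label{prop-little}
For any contraction $w$ from a unital $C^*$-algebra $B$ into a Hilbert space there
are states $F,G$ on $B$ with $\norm{w(x)}^2\leq F(x^*x)+G(xx^*)$ for all $x\in B$.
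\end{prop}
\begin{proof}
Assume $\norm{w}=1$. By the Russo--Dye theorem $\norm{w}$ is the supremum over
unitaries, so after passing to an ultrapower of $w$ we have $\norm{w(U)}=1$ for some
unitary $U$. Then $F(y)=\langle w(Uy),w(U)\rangle$ is a state, because
$\norm{F}=F(1)=1$. For self-adjoint $h$, the second order term of
$\norm{w(Ue^{ish})}^2\leq1$ at $s=0$ gives $\norm{w(Uh)}^2\leq F(h^2)$. Splitting $y$
into real and imaginary parts we get $\norm{w(Uy)}^2\leq F(y^*y+yy^*)$. Now take
$y=U^*x$ and $G=F(U^*\cdot U)$.
\end{proof}

\section{The state inequality}\label{sec-state}

In this section $A$ is a unital $C^*$-algebra and $u:A\rightarrow OH$ is a complete
contraction. The next lemma is known (\cite{PS02, P04, HM08}), and the proof follows
\cite{RV14}.

\begin{lem}\label{lem-state}
There is a state $\phi$ on $A$ such that for all $x\in A$ and $t>0$
\[ \norm{u(x)}^2\leq2\,\phi(t\,x^*x+t^{-1}xx^*). \]
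\end{lem}
\begin{proof}
Let $h_N=\sum_{i=1}^N\frac1i$ and $a_i=(ih_N)^{-1/4}$, so that
$\sum_{i=1}^Na_i^4=1$. By \eqref{eq-norm} with $p=2$, the map
$[x_{ij}]\mapsto(a_ia_ju(x_{ij}))_{i,j}$ is a contraction from $M_N(A)$ into the
Hilbert space $\ell_2^{N^2}(\ell_2)$. Let $F_N,G_N$ be the states given by
Proposition \ref{prop-little}. Testing on $e_{ij}\otimes x$ gives
\begin{equation}\label{eq-entry}
\frac{\norm{u(x)}^2}{h_N\sqrt{ij}}
\leq F_N(e_{jj}\otimes x^*x)+G_N(e_{ii}\otimes xx^*),\qquad 1\leq i,j\leq N.
\end{equation}
Fix $t>0$ and let $T=\max(t,t^{-1})$. For $0<s\leq N/T$ we choose
$i=\lceil st\rceil$ and $j=\lceil s/t\rceil$. Then $1\leq i,j\leq N$ and
$ij\leq(st+1)(s/t+1)\leq(s+T)^2$. Each value of $j$ is taken on an interval of length
at most $t$, and each value of $i$ on an interval of length at most $t^{-1}$.
Integrating \eqref{eq-entry} in $s$ we obtain
\[ \frac{\log(1+N/T^2)}{h_N}\,\norm{u(x)}^2
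   \leq t\,F_N(1\otimes x^*x)+t^{-1}G_N(1\otimes xx^*). \]
The fraction tends to $1$ as $N\rightarrow\infty$. Hence any weak$^*$ cluster point
$\phi$ of the states $x\mapsto\frac12(F_N+G_N)(1\otimes x)$ has the required property.
\end{proof}

By a \emph{decomposition} of $x\in A$ we mean a finitely supported sequence
$z=(z_k)_{k\in\z}$ in $A$ with $\sum_kz_k=x$. We attach to it the positive element
\[ Q(z)=\sum_{k\in\z}4^{\eps\abs{k}}\big(2^kz_k^*z_k+2^{-k}z_kz_k^*\big). \]
Note that $\sum_k4^{-\eps\abs{k}}\leq1+(\eps\log2)^{-1}\leq2/\eps$. Thus the
Cauchy--Schwarz inequality, followed by Lemma \ref{lem-state} with $t=2^k$, shows that
every decomposition $z$ of $x$ satisfies
\begin{equation}\label{eq-CS}
\norm{u(x)}^2\leq\frac2\eps\sum_{k}4^{\eps\abs{k}}\norm{u(z_k)}^2
\leq\frac4\eps\,\phi(Q(z)).
\end{equation}

\section{A result for matrix algebras}\label{sec-matrix}

In view of \eqref{eq-CS} it remains to find good decompositions. This is the key
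step, and it does not involve $u$.

\begin{lem}\label{lem-band}
For each state $\psi$ on $M_m$ there is a density $D$ such that every $x\in M_m$ has
a decomposition $z$ with
\[ \psi(Q(z))\leq8\,\norm{D^{\frac1{2q}}xD^{\frac1{2q}}}_q^2. \]
\end{lem}
\begin{proof}
Let $D$ be the density of $\frac34\psi+\frac1{4m}\tr$. It is invertible and
$3\psi\leq4\tr(D\,\cdot)$. Choose a basis in which
$D=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$, and define $\sigma_{ij}$ by
$2^{\sigma_{ij}}=\sqrt{\lambda_i/\lambda_j}$. The $k$-th \emph{band} is the set
\[ I_k=\{(i,j):k-\tfrac12\leq\sigma_{ij}<k+\tfrac12\}, \]
and we put $z_k=\sum_{(i,j)\in I_k}x_{ij}e_{ij}$. Then $z$ is a decomposition of $x$,
and
\[ \tr(DQ(z))=\sum_k\sum_{(i,j)\in I_k}
   4^{\eps\abs{k}}(2^k\lambda_j+2^{-k}\lambda_i)\abs{x_{ij}}^2. \]
For $(i,j)\in I_k$ we have
\begin{align*}
2^k\lambda_j+2^{-k}\lambda_i
&=(2^{k-\sigma_{ij}}+2^{\sigma_{ij}-k})\sqrt{\lambda_i\lambda_j}
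 \leq\tfrac{3}{\sqrt2}\,(\lambda_i\lambda_j)^{\frac1q+\eps},\\
4^{\eps\abs{k}}
&\leq\sqrt2\cdot4^{\eps\abs{\sigma_{ij}}}
 \leq\sqrt2\,\big((\lambda_i/\lambda_j)^\eps+(\lambda_j/\lambda_i)^\eps\big).
\end{align*}
Let $y=D^{1/2q}xD^{1/2q}$, so that
$\abs{y_{ij}}^2=(\lambda_i\lambda_j)^{1/q}\abs{x_{ij}}^2$. Multiplying the two
estimates we get
$\tr(DQ(z))\leq3\sum_{i,j}(\lambda_i^{2\eps}+\lambda_j^{2\eps})\abs{y_{ij}}^2$, and
therefore
\begin{equation}\label{eq-band}
\psi(Q(z))\leq4\big(\norm{D^\eps y}_2^2+\norm{yD^\eps}_2^2\big).
\end{equation}
Since $\norm{D^\eps}_r=1$ and $\frac1r+\frac1q=\frac12$, H\"older's inequality bounds
the right side by $8\norm{y}_q^2$.
\end{proof}

Taking $\psi=\phi$ and $a=D^{1/2q}$ in \eqref{eq-CS} and Lemma \ref{lem-band}, we
arrive at the factorization announced in \cite{JL}. Together with \eqref{eq-norm} it
already proves Theorem \ref{thm-main} for finite dimensional $H$.

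\begin{cor}\label{cor-factor}
For any $u:M_m\rightarrow OH$ there is $a\geq0$ with $\norm{a}_{2q}=1$ and
\[ \norm{u(x)}\leq8\Big(\frac q{q-2}\Big)^{\frac12}\norm{u}_{cb}\norm{axa}_q,
   \qquad x\in M_m. \]
\end{cor}

\begin{rem}{\rm
The same holds for the compact operators $\K$ on $\ell_2$ in place of $M_m$. Apply
Lemma \ref{lem-state} to $u^{**}$, and choose an injective $D\geq0$ of trace $1$ with
$3\phi\leq4\tr(D\,\cdot)$ on $\K$. The proof of Lemma \ref{lem-band} applies to all $x$
with finitely many nonzero entries in an eigenbasis of $D$, and these are dense in $\K$.
}\end{rem}

\section{An application of the minimax theorem}\label{sec-minimax}

On $B(H)$ the state $\phi$ may be singular, in which case it has no density. We get
around this by producing decompositions which work for all states at once.

\begin{prop}\label{prop-transfer}
Let $x_1,\dots,x_n\in B(H)$ and $c_1,\dots,c_n>0$. Suppose that for every finite rank
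projection $P$ and every state $\psi$ on $B(PH)$ there are decompositions $z_i$ of
$Px_iP$ in $B(PH)$ with $\sum_ic_i^2\,\psi(Q(z_i))\leq8$. Then every complete
contraction $u:B(H)\rightarrow OH$ satisfies
\[ \sum_{i=1}^nc_i^2\norm{u(x_i)}^2\leq\frac{36}\eps. \]
\end{prop}
\begin{proof}
Fix $P$. The quantity $\sum_ic_i^2\psi(Q(z_i))$ is continuous and affine in the state
$\psi$, and convex on the convex set of all tuples $(z_1,\dots,z_n)$ of
decompositions. By the minimax theorem there are decompositions
$z_i^P=(z^P_{i,k})_k$ of $Px_iP$ such that
\begin{equation}\label{eq-op}
\Big\Vert\sum_ic_i^2\,Q(z_i^P)\Big\Vert\leq9.
\end{equation}
In particular $\norm{z^P_{i,k}}^2\leq9c_i^{-2}2^{-\abs{k}}$.

Now let $P$ increase to $1$. Along a subnet, each $z^P_{i,k}$ converges in the weak
operator topology to some $z_{i,k}\in B(H)$. The uniform geometric bound shows that
$x_i=\sum_kz_{i,k}$, with convergence in norm. For $\xi\in H$ the functions
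$b\mapsto\norm{b\xi}^2$ and $b\mapsto\norm{b^*\xi}^2$ are lower semicontinuous in the
weak operator topology. Hence \eqref{eq-op} remains true for the truncated sequences
$(z_{i,k})_{\abs{k}\leq L}$, for every $L$. By \eqref{eq-CS},
\[ \sum_ic_i^2\,\Big\Vert u\Big(\sum_{\abs{k}\leq L}z_{i,k}\Big)\Big\Vert^2
   \leq\frac4\eps\cdot9, \]
and we let $L\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u:B(H)\rightarrow OH$ and $v:\ell^n_{q'}\rightarrow B(H)$ be complete
contractions, let $x_i=v(e_i)$, and take $c_i>0$ with $\sum_ic_i^r=1$. Given $P$ and
$\psi$, Lemma \ref{lem-band} provides a density $D$ on $PH$ and decompositions $z_i$ of
$Px_iP$ with
\[ \sum_ic_i^2\,\psi(Q(z_i))
   \leq8\sum_ic_i^2\norm{D^{\frac1{2q}}Px_iPD^{\frac1{2q}}}_q^2
   \leq8\Big(\sum_i\norm{D^{\frac1{2q}}Px_iPD^{\frac1{2q}}}_q^q\Big)^{\frac2q}\leq8. \]
The last step is \eqref{eq-norm} for the complete contraction $Pv(\cdot)P$. So
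Proposition \ref{prop-transfer} applies. Since $r/2$ and $q/2$ are conjugate, the
supremum over $(c_i)$ gives
\[ \Big(\sum_i\norm{u(x_i)}^q\Big)^{\frac2q}\leq\frac{36}\eps=\frac{72\,q}{q-2}.
   \qedhere \]
\end{proof}

\section{The completely $q$-summing norm}\label{sec-complete}

Recall from \cite{P98} that $\pi_p^o(u:E\rightarrow F)$ is the supremum over $n$ of the
norms of $I\otimes u:S_p^n\otimes_{\min}E\rightarrow S_p^n(F)$, and that
$\norm{u}_{cb}\leq\pi_p^o(u)$. Shifting the bands yields the following strengthening of
Theorem \ref{thm-main}. Apart from the explicit bound, it follows from \cite{JP}.

\begin{thm}\label{thm-complete}
For $2<q<\infty$ we have $CB(B(H),OH)=\Pi_q^o(B(H),OH)$, with
\[ \pi_q^o(u)\leq9\Big(\frac q{q-2}\Big)^{\frac12}\norm{u}_{cb}. \]
\end{thm}
\begin{proof}
We need two more of Pisier's formulas (\cite{P98}, see also \cite[Section 1]{JP}).
The first is the analogue of \eqref{eq-norm} for $S_q^n$:
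\begin{equation}\label{eq-Sq}
\norm{X}_{S_q^n\otimes_{\min}M_m}=\sup_{\norm{\alpha}_{2q},\,\norm{\beta}_{2q}\leq1}
\norm{(1\otimes\alpha)X(1\otimes\beta)}_q.
\end{equation}
The second says that $\norm{W}_{S_q^n(OH)}$ is the supremum of
$(\sum_{i,j}\norm{(aWb)_{ij}}^2)^{1/2}$ over $a,b\in M_n$ with
$\norm{a}_{2r},\norm{b}_{2r}\leq1$.

Let $\norm{u}_{cb}\leq1$ and let $X=[x_{ij}]$ lie in the unit ball of
$S_q^n\otimes_{\min}B(H)$. This ball is invariant under left and right multiplication
by unitaries of $M_n$. So it suffices to prove
\begin{equation}\label{eq-goal}
\sum_{i,j}a_i^2b_j^2\norm{u(x_{ij})}^2\leq\frac{36}\eps
\end{equation}
for diagonal $a,b$ with entries $a_i,b_j>0$ and $\norm{a}_{2r},\norm{b}_{2r}\leq1$.

For $t>0$ define $Q_t$ like $Q$, with $2^{\pm k}$ replaced by $(2^kt)^{\pm1}$. By Lemma
\ref{lem-state}, \eqref{eq-CS} holds for $Q_t$. Hence Proposition \ref{prop-transfer}
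holds with $Q_{t_i}(z_i)$ in place of $Q(z_i)$, for any fixed $t_1,\dots,t_n>0$. The
only change in its proof is a factor $\max(t_i,t_i^{-1})$ in the bound for
$\norm{z^P_{i,k}}^2$. In the proof of Lemma \ref{lem-band} keep the same $D$, but let
$2^{\sigma_{ij}}=t^{-1}\sqrt{\lambda_i/\lambda_j}$. Then \eqref{eq-band} becomes
\[ \psi(Q_t(z))\leq4\big(t^{-2\eps}\norm{D^\eps y}_2^2
   +t^{2\eps}\norm{yD^\eps}_2^2\big). \]
Given $P$ and $\psi$, we apply this to $Px_{ij}P$ with $t_{ij}=(b_j/a_i)^{1/\eps}$. Put
$Y=[D^{1/2q}Px_{ij}PD^{1/2q}]$, so that $\norm{Y}_q\leq1$ by \eqref{eq-Sq}. The
resulting decompositions $z_{ij}$ satisfy
\[ \sum_{i,j}a_i^2b_j^2\,\psi(Q_{t_{ij}}(z_{ij}))
   \leq4\norm{(a^2\otimes D^\eps)Y}_2^2+4\norm{Y(b^2\otimes D^\eps)}_2^2\leq8, \]
because $a^2\otimes D^\eps$ and $b^2\otimes D^\eps$ have norm at most $1$ in $S_r$.
Proposition \ref{prop-transfer}, with the weights $a_ib_j$, now gives \eqref{eq-goal}.
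\end{proof}

\begin{rem}{\rm
The dual form of Theorem \ref{thm-main} stated in \cite{JL} follows at once. Let
$p=q'$, let $x=(x_i)_{i=1}^n\in\ell_p^n(\ell_2)$, and define
$T_x:OH\rightarrow\ell_p^n$ by $T_x\xi=(\langle\xi,x_i\rangle)_i$. Since
$S_1^m\otimes_{\min}OH=CB(M_m,OH)$ and $S_1^m(\ell_p^n)^*=CB(\ell_p^n,M_m)$, the norm
$\pi_1^o(T_x)$ is the supremum of
$\abs{\tr(T_xuv)}=\abs{\sum_i\langle uv(e_i),x_i\rangle}$ over all $m$ and all complete
contractions $v:\ell_p^n\rightarrow M_m$ and $u:M_m\rightarrow OH$. By H\"older's
inequality and Theorem \ref{thm-main},
\[ \pi_1^o(T_x)\leq9\Big(\frac q{q-2}\Big)^{\frac12}\norm{x}_{\ell_p(\ell_2)}, \]
and this extends to all $x\in\ell_p(\ell_2)$ by density.
}\end{rem}

\end{document}
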